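\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Cores of random graphs contain uniformly random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $k$ be large and let $c$ be any constant above the threshold for a non-empty $(k+1)$-core. We couple the $(k+1)$-core of $G_{n,c/n}$ with a uniformly random $k$-regular graph on its vertex set, less one vertex if parity requires it, so that w.h.p.\ the regular graph is a subgraph of the core. The degree $k$ is best possible. Hence every increasing property of random $k$-regular graphs passes to the core. This is a sandwich theorem at constant average degree, and for large $k$ it strengthens the $k$-factor theorems of Chan and Molloy and of Anastos. The main ingredient is a bound showing that planting a well spread graph of degree much less than $\sqrt k$ in a random $k$-regular graph affects little besides its numbers of short cycles.
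\end{abstract}

\section{Introduction}
This paper asks how random a spanning regular subgraph of the core of a sparse random graph can be. The $k$-core of a graph is its largest subgraph of minimum degree at least $k$, and a $k$-factor is a $k$-regular spanning subgraph. We write $G_{n,p}$ for the binomial random graph, $G_{n,k}$ for a uniformly random $k$-regular graph on $[n]$, and $G_{n,m}^{\delta\ge k+1}$ for a uniformly random graph on $[n]$ with $m$ edges and minimum degree at least $k+1$. Pittel, Spencer and Wormald \cite{PSW} found the threshold $c_k/n$ for $G_{n,p}$ to have a non-empty $k$-core.

Bollob\'as, Kim and Verstra\"ete \cite{BKV} began the study of regular subgraphs of $G_{n,c/n}$. For large $k$, Pra\l at, Verstra\"ete and Wormald \cite{PVW} found a $k$-factor in the $(k+2)$-core, and Chan and Molloy \cite{CM} found one in the $(k+1)$-core, w.h.p.\footnote{With high probability, that is, with probability tending to $1$ as $n\to\infty$.} and subject to parity. Anastos \cite{A1} extended the latter result to all $k\ge2$ and gave a linear time algorithm. Non-spanning $k$-regular subgraphs near the $k$-core threshold were found by Mitsche, Molloy and Pra\l at \cite{MMP}. A parallel line of work packs Hamilton cycles into cores \cite{BCFF,KLS,A2}. In each of these results the core is shown to share one property with a random regular graph, by an argument designed for that property.

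For denser graphs there is a general explanation for such similarities. The sandwich conjecture of Kim and Vu \cite{KV}, advanced by Gao, Isaev and McKay \cite{GIM} and proved by Behague, Il'kovi\v c and Montgomery \cite{BIM}, gives a coupling with $G_{n,k}\subseteq G_{n,(1+o(1))k/n}$ w.h.p.\ when $k\gg\log n$. Hollom, Lichev, Mond, Portier and Wang \cite{HLMPW} couple $G_{n,k}$ inside $G_{n,d}$ even for constant $k$, with $d\to\infty$. For fixed degrees the classical substitute is contiguity between models of regular graphs \cite{RW,Jan,Wor}. None of this applies to cores, which have bounded average degree, are far from regular, and have linearly many vertices that can spare only one edge.

Our main result is that the $k$-factor of the $(k+1)$-core can be taken to be uniformly random. For a finite set $V$ of integers, let $V^-=V$ if $k|V|$ is even, and let $V^-$ be $V$ without its largest element otherwise.

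\begin{theorem}\label{thm:core}
There is $k_0$ such that the following holds for all constants $k\ge k_0$ and $c>c_{k+1}$. Let $V$ be the vertex set of the $(k+1)$-core of $G_{n,c/n}$. Then $G_{n,c/n}$ can be coupled with a graph $R$ that, given $V$, is a uniformly random $k$-regular graph on $V^-$, so that w.h.p.\ $R$ is a subgraph of the $(k+1)$-core.
\end{theorem}

We deduce it from the corresponding statement for $G_{n,m}^{\delta\ge k+1}$.

\begin{theorem}\label{thm:mindeg}
Let $k\ge k_0$ be constant and let $m=O(n)$ satisfy $2m/n\ge k+\frac23\sqrt{k\log k}$. Then $G_{n,m}^{\delta\ge k+1}$ can be coupled with a uniformly random $k$-regular graph $R$ on $[n]^-$ so that w.h.p.\ $R\subseteq G_{n,m}^{\delta\ge k+1}$.
\end{theorem}

The degree cannot be raised. W.h.p.\ these graphs have a vertex with $k+2$ neighbours of degree $k+1$, and so they have no $(k+1)$-factor.

Every theorem about $G_{n,k}$ is now a theorem about a factor of the core. For example, when $k|V|$ is even, w.h.p.\ the core has a single $k$-factor with all of the following properties. It is $k$-connected and has diameter $(1+o(1))\log_{k-1}n$ (see \cite{Wor}). Its non-trivial eigenvalues are at most $2\sqrt{k-1}+o(1)$ in absolute value \cite{Fri}. It splits into $\lfloor k/2\rfloor$ Hamilton cycles and, for odd $k$, a perfect matching \cite{KW}, which is the packing conjectured in \cite{BCFF}.

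Minimum degree $k+1$ alone does not give such a coupling. Take a random graph in which half of the vertices have degree $k+1$ and half have degree $\lceil1.1k\rceil$. A $k$-factor omits just one edge at each vertex of the first half, so for large $k$ it has at least $52\%$ of its edges between the halves. The largest cut of $G_{n,k}$ contains only a $1/2+O(k^{-1/2})$ fraction of the edges. We make no claim about small $k$, about smaller $m$, or about the moment at which the core appears.

The proof differs from the earlier ones in that most edges of the factor are never looked at. An algorithm, which we call {\sc Trim}, reveals edges until the unrevealed graph $G_1$ has all degrees below $k$ and most degrees within $o(\sqrt k)$ of $k$. We complete $G_1$ to a $k$-factor $R$ by a set $S$ of revealed edges. We know little about $S$, but given $S$ the rest of $R$ is uniformly random. We then show that planting such an $S$ can be detected only through the numbers of short cycles. The reason is that trees carry no information about a regular graph, while the number of $\ell$-cycles in $G_{n,k}$ fluctuates on the scale $k^{\ell/2}$, which is more than $S$ can contribute. Finally we correct the short cycles by hand.

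Several tools are borrowed. We reserve random edges as in \cite{A1} and apply Tutte's theorem as in \cite{PVW,CM}. Spread measures and their second moments are used in \cite{FKNP,MNSZ}, harmonic presentations of functions on perfect matchings appear in \cite{FL}, and the role of short cycles goes back to \cite{RW,Jan}.

Section \ref{sec:model} sets up the model and states a more general theorem. Section \ref{sec:trim} describes and analyses {\sc Trim}. Section \ref{sec:plant}, which can be read on its own, proves the planting bound. We construct the $k$-factor in Section \ref{sec:factor} and determine its distribution in Section \ref{sec:law}.

\section{The Pairing Model}\label{sec:model}
Given degrees $d_1,\dots,d_n$ with even sum, place $d_v$ \emph{points} at each vertex $v$. A \emph{pairing} is a perfect matching of the points. A \emph{partial pairing} $F$ is a set of disjoint pairs of points, and $\supp F$ is the set of points that it covers. We view pairings as multigraphs, counting loops and double edges as cycles of length $1$ and $2$. A uniform pairing conditioned to be simple gives a uniform graph with these degrees \cite{Bol}.

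Call a sequence of degree sequences \emph{admissible} if it satisfies the following conditions.
\begin{itemize}
\item[(A1)] The empirical distribution of the degrees converges to that of a random variable $d$, and there is a constant $\lambda\ge k+\frac12\sqrt{k\log k}$ with $\E z^d\le2e^{\lambda(z-1)}$ for all $z>0$.
\item[(A2)] $\sum_v2^{d_v}=O(n)$.
\item[(A3)] All degrees are at least $k$, and only $O(1)$ of them equal $k$.
\end{itemize}

\begin{theorem}\label{thm:deg}
Let $k\ge k_0$ and let $kn$ be even. Take a uniformly random simple graph with an admissible degree sequence and permute its vertex labels at random. This graph can be coupled with $G_{n,k}$ so that w.h.p.\ it contains $G_{n,k}$.
\end{theorem}

From now on $k$ is a large constant and $G$ is a uniform pairing with an admissible degree sequence. The letters $C,C_1,c_0,\Lambda$ denote positive absolute constants, and $C$ may change from line to line. The notation $O(\cdot)$, $o(\cdot)$ refers to $n\to\infty$ with all other parameters fixed.

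\subsection{Properties of $G$}\label{sec:facts}
We use the following standard facts; see \cite{Bol,Wor}. By (A2) the maximum degree is $O(\log n)$ and all moments of the degrees converge. For fixed $g$, the numbers of cycles of lengths $\ell=1,\dots,g$ converge jointly, with all moments, to independent Poisson variables with means $\nu^\ell/2\ell$, where $\nu=\E d(d-1)/\E d\ge k$. In particular $\Pr(G\text{ is simple})$ is bounded away from $0$. The expected number of paths of any fixed length is $O(n)$. W.h.p.\ no subgraph of bounded size has more edges than vertices, and no vertex of degree $k$ is within bounded distance of another one or of a cycle of bounded length. The statements on cycles and subgraphs also hold for the $k$-regular pairing model, where the means are
\[\mu_\ell=(k-1)^\ell/2\ell.\]

\subsection{Large deviation bounds}
Since $(M-1)!!\ge(M/e)^{M/2}$, a uniform pairing of $M$ points contains a given partial pairing $F$ with probability at most
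\begin{equation}\label{eq:pair}
(e/M)^{|F|}.
\end{equation}
If the expected number of ordered $x$-tuples of edge-disjoint objects of some kind is at most $M^x$, then
\begin{equation}\label{eq:tail}
\Pr(\text{there are $x$ edge-disjoint such objects})\le M^x/x!\le(eM/x)^x.
\end{equation}
Finally, if $X$ is distributed as $\operatorname{Bin}(d,M/\lambda)$, then (A1) gives $\E z^X\le2e^{M(z-1)}$. Hence
\begin{equation}\label{eq:chernoff}
\Pr(|X-M|\ge x)\le4\exp\left(-\frac{x^2}{2(M+x)}\right).
\end{equation}

\section{The {\sc Trim} Algorithm}\label{sec:trim}
Let $t=\lfloor\sqrt k/\log k\rfloor$ and $D=100t$. If $\lambda\le k+2k^{2/3}$, let $\beta=\lambda-D-k$ and $\gamma=0$. Otherwise let $\beta=k^{2/3}$ and $\gamma=\lambda-D-k-\beta$. In both cases
\[D+(k+\beta)+\gamma=\lambda,\qquad\tfrac13\sqrt{k\log k}\le\beta\le2k^{2/3},\qquad\gamma=0\ \text{ or }\ \gamma\ge k^{2/3}/2.\]
Let $(r,a,s)$ be a multinomial split of $d$ with probabilities $D/\lambda$, $(k+\beta)/\lambda$, $\gamma/\lambda$. By \eqref{eq:chernoff}, $\E|a-k-\beta|\le C\sqrt k$.

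For an integer $\kappa$ put $\theta(\kappa)=\E(a-\kappa)_+/\E a$. On the range $k-2t\le\kappa\le k+2\beta/3$ we have $\kappa\le\E a$, so $\kappa(1-\theta(\kappa))$ has increments in $[0,2]$. It is at most $k-2t$ at the lower end. At the upper end it is at least $\kappa-\E(a-\kappa)_+\ge k+\beta/3-C\sqrt k\ge k$. We can therefore fix $\kappa$ in this range and $\theta=\theta(\kappa)$ such that
\begin{equation}\label{eq:kappa}
|\kappa(1-\theta)-(k-3t/2)|\le1,\qquad\kappa\theta\le\beta,\qquad\E(a-\kappa)_+\ge0.3\beta.
\end{equation}

\subsection{{\sc Trim}}
The input is $G$. Whenever points are marked or chosen, take those with the smallest labels.
\begin{enumerate}
\item Colour each pair independently \emph{reserve}, \emph{active} or \emph{spare}, with probabilities $D/\lambda$, $(k+\beta)/\lambda$, $\gamma/\lambda$. Reveal the colour of every point, but not its partner. Let $r_v,a_v,s_v$ count the points of each colour at $v$.
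\item \emph{Mark} $(a_v-\kappa)_+$ active points at each $v$. Reveal which unmarked active points have a marked partner, and call them \emph{hit}. The other unmarked active points are \emph{free}. Let $u_v$ count the free points at $v$.
\item Call $v$ \emph{normal} if
\[d_v\le1.01\lambda,\quad|r_v-D|\le t,\quad s_v\le2\gamma,\quad\kappa\le a_v\le k+2\beta,\quad k-2t\le u_v\le k-t,\]
and \emph{special} otherwise. At each special $v$, \emph{choose} $\min\{s_v,k+1\}$ spare points and $(u_v-k+t)_+$ free points.
\item Reveal all pairs except those made of two unchosen free points. Let $G_1$ be the set of unrevealed pairs. Let $J$ be the set of pairs that are reserve, or contain a chosen point, or contain a marked or hit point of a special vertex.
\end{enumerate}
Let $\cD$ be the outcome of Steps 1--3 and let $X_0$ be the set of special vertices. Note that $J=G\cap\cJ$ for a set $\cJ$ of pairs of points determined by $\cD$. Every edge of $J$ is reserve or has an end in $X_0$. By construction, for every $v$,
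\begin{equation}\label{eq:degs}
\deg_{G_1}(v)\le k-t,\qquad\deg_{J\cup G_1}(v)\ge\min\{d_v,k+1\}.
\end{equation}

Define \emph{weights} by $w_v=t$ for normal $v$ and
\[w_v=t+r_v+(a_v-u_v)+|u_v-k|+\one_{\gamma>0}\,(k+1+ts_v/\gamma)\]
for special $v$. Write $w(T)=\sum_{v\in T}w_v$. Note that $d_v=O(w_v)$, uniformly in $v$.

\begin{lemma}\label{lem:weights}
W.h.p.\ $\cD$ has the following properties, in which case we call it \emph{typical}.
\begin{itemize}
\item[(i)] $\sum_{v\in X_0}(w_v/t)^4\le tn/(\beta\log k)$. In particular $\sum_vw_v^i\le2t^in$ for $1\le i\le4$.
\item[(ii)] $\sum_vw_v\one\{w_v>C_1\beta\}\le n/k^4$.
\item[(iii)] There are at least $Dn/2$ reserve, $\gamma n/2$ spare, $\beta n/4$ marked and $kn/2$ free points.
\end{itemize}
\end{lemma}
\begin{proof}
Given their sizes, the colour classes form a uniform partition of the points, and the hit points form a uniform subset of the unmarked active points. These sizes are concentrated, and a fraction $\theta+o(1)$ of the unmarked active points is hit. Given $(r,a,s)$, let $u\sim\operatorname{Bin}(\min\{a,\kappa\},1-\theta)$. By Chebyshev's inequality and (A2), the average over $v$ of any function of $(r_v,a_v,s_v,u_v)$ of polynomial growth converges in probability to its expectation under $(r,a,s,u)$. So it suffices to estimate these expectations.

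Let $x=\beta/\sqrt k$, so that $\frac13\sqrt{\log k}\le x\le2k^{1/6}$. We apply \eqref{eq:chernoff} to $d,r,a,s$. For $u$ we use \eqref{eq:kappa}, Chernoff's bound and $t^2/\beta\gg k^{1/4}$. This gives
\[\Pr(\text{special})\le8e^{-c_0x^2}+e^{-k^{1/4}}.\]
Together with \eqref{eq:kappa}, this proves (iii).

Without its last term, $w$ is at most $r+3|a-k-\beta|+2h+4\beta$, where the number $h$ of hit points is dominated by $\operatorname{Bin}(\kappa,\theta)$. The last term is present only if $\gamma>0$ and the vertex is special, which has probability at most $2e^{-k^{1/4}}$. Hence $(\E w^8)^{1/8}\le C\beta$, and $\Pr(w>C_1\beta)\le k^{-12}$ if $C_1$ is large. Cauchy--Schwarz now gives (ii). It also gives
\[\E[(w/t)^4;\text{special}]\le C(\beta/t)^4\Pr(\text{special})^{1/2}\le\frac{t}{2\beta\log k},\]
because $(\beta/t)^5\log k\le Cx^{17}$. This proves (i).
\end{proof}

For typical $\cD$, at most $\sum_vw_v$ free points are chosen, and so
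\begin{equation}\label{eq:small}
\sum_v(k-\deg_{G_1}(v))\le\sum_v(k-u_v)+2\sum_vw_v\le8tn.
\end{equation}

\subsection{Uniformity}
Given $\cD$, four classes of points are paired independently: the reserve points, the spare points, the free points, and the marked and hit points together. The first three pairings are uniform. The last is uniform among those in which no two hit points are paired. Given $\cD$ and all revealed pairs, $G_1$ is a uniform pairing of its points.

\begin{lemma}\label{lem:dom}
Let $\cD$ be typical. There is a function $\pi\le1/n$ on pairs of points such that $\Pr(F\subseteq G\mid\cD)\le\prod_{xy\in F}\pi(xy)$ for every partial pairing $F$. Moreover, for all vertices $v,v'$,
\[\sum_{x\text{ at }v,\ y\text{ at }v',\ xy\in\cJ}\pi(xy)\le p_{vv'}:=\frac{\Lambda w_vw_{v'}}{tn}.\]
\end{lemma}
\begin{proof}
Let $\pi=0$ between different classes. Inside each of the first three classes let $\pi=e/M$, where $M$ is the size of the class, and use \eqref{eq:pair}.

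In the last class, suppose that there are $M$ marked points and $M-h$ hit points. There are $M!/h!!$ possible pairings. The proportion of them containing $i$ given marked--hit pairs and $l$ given marked--marked pairs is at most
\[\frac{(M-i-2l)!}{(h-2l)!!}\cdot\frac{h!!}{M!}\le M^l(e/M)^{i+2l}\le(e^2/M)^{i+l}.\]
So we take $\pi=e^2/M$ there.

The definitions give, for every vertex $v'$,
\[r_{v'}\le101w_{v'},\qquad a_{v'}-u_{v'}\le3\beta w_{v'}/t,\qquad u_{v'}\le2kw_{v'}/t,\qquad s_{v'}\le2\gamma w_{v'}/t.\]
A special vertex $v$ has at most $w_v$ marked or hit points, at most $w_v$ chosen free points and at most $w_v$ chosen spare points. By Lemma \ref{lem:weights}(iii), each class therefore contributes at most $Cw_vw_{v'}/(tn)$ to the sum.
\end{proof}

\subsection{A first analysis}
Start with $Y=\emptyset$. While some $v\notin Y$ has at least $t/4$ edges of $J$ to $X_0\cup Y$, add $v$ to $Y$. Let $Y$ be the final set and let $X=X_0\cup Y$. A \emph{link} of a vertex set $T$ is an edge of $J$ inside $T$, or a pair of edges of $J$ joining one vertex outside $T$ to $T$. Let $e_{\rm r}(A,B)$ and $e_{\rm r}(A)$ count the reserve edges between $A$ and $B$ and inside $A$.

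\begin{lemma}\label{lem:J}
W.h.p.\ the following hold.
\begin{itemize}
\item[(i)] $|Y|\le n/k^4$.
\item[(ii)] No set $T$ with $1\le|T|\le n/k^4$ has $10|T|$ edge-disjoint links.
\item[(iii)] For all disjoint sets $A,B$ of normal vertices,
\[e_{\rm r}(A,B)\le\frac{1.03D|A||B|}{n}+\frac{D(|A|+|B|)}{400},\qquad e_{\rm r}(A)\le\frac{1.03D|A|^2}{2n}+\frac{D|A|}{400}.\]
\end{itemize}
\end{lemma}
\begin{proof}
For (i) and (ii) we condition on a typical $\cD$, and use Lemma \ref{lem:dom} with \eqref{eq:tail}.

(i) Let $y=\lfloor n/k^4\rfloor$. If (i) fails, the set $T$ of the first $y$ vertices added is joined to $X_0\cup T$ by at least $ty/8$ edges. For any set $T$ of size $y$, Lemma \ref{lem:weights} gives $w(T)\le2C_1\beta y$ and $w(X_0\cup T)\le2t^2n/(\beta\log k)$. So \eqref{eq:tail} applies with $M=4\Lambda C_1ty/\log k$ and bounds the probability by $e^{-ty/8}$. There are at most $(3k^4)^y$ choices for $T$.

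(ii) Let $|T|=y$. H\"older's inequality gives $w(T)^2\le\sqrt2\,t^2y^{3/2}n^{1/2}$. We can apply \eqref{eq:tail} with
\[M=\frac{\Lambda w(T)^2}{tn}+\sum_v\left(\frac{\Lambda w(T)w_v}{tn}\right)^2\le\frac{3\Lambda^2w(T)^2}{n}\le y\left(\frac yn\right)^{1/4},\]
where we used $(y/n)^{1/4}\le1/k$. The failure probability is at most $\sum_y(en/y)^y(y/n)^{2.5y}=o(1)$.

(iii) Here we do not condition, and we treat all disjoint sets $A,B$ of vertices of degree at most $1.01\lambda$. Let $i=|A|+|B|$, $y=\lceil Di/1000\rceil$ and $M=1.03D|A||B|/n$. Any $y$ given pairs are present and reserve with probability at most $(D/(0.999\lambda^2n))^y$. So the $y$th factorial moment of $e_{\rm r}(A,B)$ is at most $M^y$. As $y/M\ge n/(600i)$ and $D$ is large,
\[\Pr(e_{\rm r}(A,B)\ge M+2y)\le\left(\frac M{M+y}\right)^y\le\left(\frac i{10n}\right)^{2i}.\]
There are at most $(2en/i)^i$ choices for $A$ and $B$, so a union bound applies. The proof for $e_{\rm r}(A)$ is the same, with $i=|A|$ and $M=1.03Di^2/(2n)$.
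\end{proof}

\section{Planting a set of edges}\label{sec:plant}
In this section $R$ is a pairing of the $N=kn$ points $[n]\times[k]$. Let $U$ be the uniform measure on these pairings and $\|\cdot\|$ the norm of $L^2(U)$. Let $\Gamma$ be the group that permutes the vertices and the points at each vertex. \emph{Invariant} means invariant under $\Gamma$.

Put $\one_F(R)=\one\{F\subseteq R\}$, and let $V_j$ be the span of the $\one_F$ with $|F|\le j$. \emph{Level $j$} is the orthogonal complement of $V_{j-1}$ in $V_j$, and $f^{=j}$ is the projection of $f$ to it. Projections of invariant functions are invariant. Given numbers $\psi_v\ge0$, we write $\psi_x=\psi_v$ for a point $x$ at $v$.

\begin{theorem}\label{thm:plant}
There is an absolute constant $\delta_0\in(0,1)$ with the following property. Let $\sigma$ be a finite measure on partial pairings with at most $N/10$ pairs. Suppose that $\frac kn\sum_v\psi_v^4\le\delta_0$ and that, for some $Q$,
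\begin{equation}\label{eq:spread}
\sigma\{S:F\subseteq S\}\le QN^{-|F|}\prod_{x\in\supp F}\psi_x\qquad\text{for every partial pairing }F.
\end{equation}
Then every invariant function $f$ in level $j$ satisfies
\[\int\big|\E_U[f\mid S\subseteq R]\big|\,d\sigma(S)\le Q2^{-j}\|f\|.\]
\end{theorem}

To \emph{plant} $\sigma$, take $S$ from $\sigma$, pair the other points uniformly, and apply a uniform element of $\Gamma$. Let $L$ be the density of the resulting measure with respect to $U$. Taking $f=L^{=j}$ in the theorem gives
\begin{equation}\label{eq:levels}
\|L^{=j}\|\le Q2^{-j}.
\end{equation}

\subsection{Harmonic arrays}
Let $\alpha$ be a real array indexed by the partial pairings with $j$ pairs, and put $f_\alpha=\sum_F\alpha(F)\one_F$. Call $\alpha$ \emph{harmonic} if $\sum_y\alpha(F'+xy)=0$ for every $F'$ with $j-1$ pairs and every point $x\notin\supp F'$. Here $\alpha$ is zero on anything that is not a partial pairing.

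\begin{lemma}\label{lem:harm}
Let $1\le j\le N/4$ and let $\alpha$ be harmonic.
\begin{itemize}
\item[(i)] Let $2|S|+2j\le N$ and $z_i=\prod_{l=1}^i(N-2|S|-2l+1)^{-1}$. Then
\[\E_U[f_\alpha\mid S\subseteq R]=\sum_F\alpha(F)\sum_{I\subseteq F\cap S}z_{j-|I|}\,\one\{\supp(F\setminus I)\subseteq\supp S\}.\]
\item[(ii)] $\|f_\alpha\|^2\ge N^{-j}\sum_F\alpha(F)^2$.
\item[(iii)] Level $j$ consists of the functions $f_\alpha$ with $\alpha$ harmonic. If $f_\alpha$ is invariant, then so is $\alpha$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $\chi$ be the indicator of $\supp S$. Then
\[U(F\subseteq R\mid S\subseteq R)=\sum_{I\subseteq F\cap S}z_{j-|I|}\prod_{x\in\supp(F\setminus I)}(1-\chi_x),\]
since only $I=F\cap S$ can contribute. Multiply by $\alpha(F)$, fix $I$, and write the sum over $F\setminus I$ as a sum over ordered tuples of points. Expand the product. A term in which some point of the tuple takes the factor $1$ vanishes when we sum over that point, by harmonicity. The remaining term is $\prod\chi_x$, with a plus sign because the number of points is even.

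(ii) Let $P_j\ge N^{-j}$ be the probability that $R$ contains $j$ given disjoint pairs. Applying (i) with $|S|=j$ gives
\[\|f_\alpha\|^2=P_j\sum_S\alpha(S)\E_U[f_\alpha\mid S\subseteq R]=P_j\sum_{W,I}z_{j-|I|}\Bigg(\sum_{F\supseteq I,\ \supp F=W}\alpha(F)\Bigg)^2,\]
where $W$ ranges over sets of $2j$ points. Keep only the terms with $|I|=j$.

(iii) By (i), $f_\alpha$ is orthogonal to $\one_S$ whenever $|S|<j$. The orthogonal complement of the harmonic arrays is spanned by the indicators of the sets $\{F'+xy\}_y$. Such an indicator gives the function $\sum_y\one_{F'+xy}=\one_{F'}\in V_{j-1}$. This proves the first claim. The second holds because $\alpha\mapsto f_\alpha$ commutes with $\Gamma$ and is injective on harmonic arrays, by (ii).
\end{proof}

A \emph{leaf} of $F$ is a vertex with exactly one point in $\supp F$. Let $\tau(F)$ be the number of leaves, and let $\eta=\min\{1,\sqrt{j/n}\}$. The next lemma is where we use that $R$ is regular.

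\begin{lemma}\label{lem:leaves}
If $\alpha$ is harmonic and invariant, then $\sum_F\eta^{-\tau(F)}\alpha(F)^2\le e^{16j}\sum_F\alpha(F)^2$.
\end{lemma}
\begin{proof}
If $j\ge n/4$, then $\eta\ge1/2$ and the claim is trivial. So let $j<n/4$, and let $b_i$ be the sum of $\alpha(F)^2$ over all $F$ with $i$ leaves.

Fix $F'$ with $j-1$ pairs and $x\notin\supp F'$. Let $W$ be the set of points at the vertices met by $\supp F'\cup\{x\}$, and let $\overline W$ be its complement. Then $|W|\le2jk$ and $|\overline W|\ge N/2$. By invariance, $\alpha(F'+xy)$ is constant over $y\in\overline W$. Harmonicity and Cauchy--Schwarz give
\[\sum_{y\in\overline W}\alpha(F'+xy)^2=\frac1{|\overline W|}\Bigg(\sum_{y\in W}\alpha(F'+xy)\Bigg)^2\le4\eta^2\sum_{y\in W}\alpha(F'+xy)^2.\]
Sum this over all $(F',x)$ for which the partial pairings on the left have $i$ leaves. Each of these is counted $i$ times. Those on the right have $i-1$ or $i-2$ leaves, and each is counted at most $2j$ times. Hence
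\[ib_i\le8j\eta^2(b_{i-1}+b_{i-2}).\]
The sequence $(16j)^i/i!$ increases for $i\le2j$, so induction gives $\eta^{-i}b_i\le b_0(16j)^i/i!$. Now sum over $i$.
\end{proof}

\begin{lemma}\label{lem:count}
If $\frac kn\sum_v\psi_v^4\le\delta_0$, then $\sum_{|F|=j}\eta^{\tau(F)}\prod_{x\in\supp F}\psi_x^2\le(C\delta_0N)^j$.
\end{lemma}
\begin{proof}
Let $\phi_v=k\psi_v^2$, so that $\sum_v\phi_v^2\le\delta_0N$. Let $\xi_v$ be independent, equal to $2$ with probability $1/3$ and to $-1$ otherwise. Then $\E(\xi_v+\eta)=\eta$, and $\E(\xi_v+\eta)^i\ge1$ for $i\ge2$. List the $2j$ points of $F$ in order and group the lists by their vertices. This bounds the sum in the lemma by
\[\frac1{j!}\,\E\Bigg(\sum_v\phi_v(\xi_v+\eta)\Bigg)^{2j}.\]
By Hoeffding's inequality, $\sum_v\phi_v\xi_v$ has $L^{2j}$ norm at most $C\sqrt{j\delta_0N}$. By Cauchy--Schwarz, $\eta\sum_v\phi_v\le\sqrt{j\delta_0N}$. Since $j!\ge(j/e)^j$, the lemma follows.
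\end{proof}

\subsection{Proof of Theorem \ref{thm:plant}}
For $j=0$ use \eqref{eq:spread} with $F=\emptyset$. For $j>N/10$ the integrand is zero, since $\one_S\in V_{j-1}$. Otherwise write $f=f_\alpha$ with $\alpha$ harmonic and invariant. In Lemma \ref{lem:harm}(i) we then have $z_i\le(2/N)^i$.

Fix $F$ and $I\subseteq F$, and put $W=\supp(F\setminus I)$ and $|W|=2i$. If $W\subseteq\supp S$, then $S$ has some number $l$ of pairs inside $W$ and pairs the other points of $W$ outside $W$. We sum \eqref{eq:spread} over all these possibilities. Since $\frac1N\sum_y\psi_y\le1$ and $(2l-1)!!\le N^l$, we get
\begin{align*}
\sigma\{S:I\subseteq S,\ W\subseteq\supp S\}&\le QN^{-|I|}\prod_{x\in\supp F}\psi_x\cdot\sum_l\binom{2i}{2l}\frac{(2l-1)!!}{N^l}\\
&\le QN^{-|I|}4^i\prod_{x\in\supp F}\psi_x.
\end{align*}
Multiply by $(2/N)^i$ and sum over $I$. By Lemma \ref{lem:harm}(i),
\[\int\big|\E_U[f\mid S\subseteq R]\big|\,d\sigma\le Q\left(\frac9N\right)^j\sum_F|\alpha(F)|\prod_{x\in\supp F}\psi_x.\]
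By Cauchy--Schwarz and Lemmas \ref{lem:leaves}, \ref{lem:count} and \ref{lem:harm}(ii), the right side is at most
\[Q(9/N)^j\cdot e^{8j}N^{j/2}\|f\|\cdot(C\delta_0N)^{j/2}.\]
This is at most $Q2^{-j}\|f\|$ if $\delta_0$ is small enough.\qed

\subsection{The low levels}
Let $Z_\ell$ count the cycles of length $\ell$, and write $Z_{\le j}=(Z_1,\dots,Z_j)$. Let $\cT_j$ be the set of pairings in which no subgraph with at most $j$ edges has more edges than vertices. For fixed $j$ we have $U(\cT_j)=1-o(1)$.

\begin{lemma}\label{lem:low}
Let $j$ and $\ell$ be fixed.
\begin{itemize}
\item[(i)] On $\cT_j$, every invariant $f\in V_j$ is a function of $Z_{\le j}$.
\item[(ii)] The projection of $Z_\ell-\mu_\ell$ to $V_{\ell-1}$ has norm $o(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The function $f$ is a linear combination of the numbers of copies of multigraphs $H$ with at most $j$ edges. Suppose that $H$ has a leaf. Summing the identity $\sum_y\one_{F'+xy}=\one_{F'}$ over an orbit of $(F',x)$ expresses the number of copies of $H$ through counts of multigraphs with fewer edges or fewer vertices. By induction we only need multigraphs without leaves. On $\cT_j$, those that occur are disjoint unions of cycles, and their counts are products of binomial coefficients in the $Z_\ell$.

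(ii) Let $h$ be the projection and let $\cT=\cT_{\ell-1}$. By (i) and Cauchy--Schwarz,
\[\|h\|^2=\langle h,Z_\ell-\mu_\ell\rangle\le\|h\|\Big(\big\|(Z_\ell-\mu_\ell)\one_{\cT^c}\big\|+\big\|\E_U[Z_\ell-\mu_\ell\mid Z_{\le\ell-1},\one_\cT]\one_\cT\big\|\Big).\]
Both norms in the bracket tend to $0$, because the cycle counts converge with all moments to independent Poisson variables.
\end{proof}

\section{Finding a $k$-factor of $G$}\label{sec:factor}
Fix integers $g\ge3$ and $b$. Call a cycle \emph{short} if its length is at most $g$. Independently of everything else, declare each potential short cycle of length $\ell\ge3$ to be \emph{kept} with probability $((k-1)/\nu)^\ell$.

Let $\cC$ be a family of short cycles of $G$, with edge set $K$. Let $P$ be the set of vertices that lie on these cycles or have degree $k$. Call $\cC$ \emph{good} if
\begin{itemize}
\item $\cD$ is typical, $J$ is simple, and the conclusions of Lemma \ref{lem:J} hold;
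\item $\cC$ consists of at most $b$ vertex-disjoint cycles of length at least $3$, none of which contains a vertex of degree $k$;
\item every vertex has at most two edges of $J$ to $P$.
\end{itemize}
Whether $\cC$ is good depends only on $\cC$ and on what {\sc Trim} reveals. Let $K_{\rm out}$ consist of the first edge, in some fixed order, of each cycle of $\cC$ that is not kept. Let $K_{\rm in}=K\setminus K_{\rm out}$.

\begin{lemma}\label{lem:factor}
If $\cC$ is good, there is a set $S'\subseteq J\setminus K$ such that
\[R_\cC=(G_1\setminus K)\cup K_{\rm in}\cup S'\]
is a $k$-factor of $G$. The set $S'$ can be chosen as a function of $\cC$, $K_{\rm out}$ and what {\sc Trim} reveals.
\end{lemma}
\begin{proof}
Let $J'=J\setminus K$ and $f_v=k-\deg_{G_1\setminus K}(v)-\deg_{K_{\rm in}}(v)$. These are determined by the stated information. We need a subgraph of $J'$ with degrees $f_v$. By \eqref{eq:degs},
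\begin{equation}\label{eq:slack}
f_v\ge t-2,\qquad\deg_{J'}(v)\ge f_v+\one\{v\notin P\}.
\end{equation}
We accept or reject the edges of $J'$ in three stages.

\medskip\noindent\textbf{Stage 1: the vertices of $Y$.}
Let $\emptyset\ne T\subseteq Y$. An edge of $J$ is \emph{private} for $T$ if it joins $T$ to a vertex outside $T\cup P$ that has no other edge of $J$ to $T$. A vertex outside $T$ with $x\ge2$ edges to $T$ gives $\lfloor x/2\rfloor\ge x/3$ edge-disjoint links. So by Lemma \ref{lem:J}(i) and (ii), non-private edges have at most $30|T|+2|T|$ ends in $T$. Hence some vertex of $T$ has at most $32$ non-private edges. Removing such vertices one at a time, we can order $Y$ as $v_1,v_2,\dots$ so that $v_i$ has at most $32$ edges that are not private for $T_i=\{v_1,\dots,v_i\}$.

Process the vertices in this order. At step $i$, accept all undecided edges at $v_i$ that are not private for $T_i$. Then decide its private edges so that $v_i$ has exactly $f_{v_i}$ accepted edges.

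An edge from $v_i$ to a vertex $v$ is rejected at step $i$ only if $v\notin P$ and it is the only edge from $v$ to $T_i$. So a vertex that has not been processed has at most one rejected edge, and none if it lies in $P$. Also, $v_i$ has at most $32$ accepted edges before its private edges are decided. By \eqref{eq:slack}, every step can be carried out.

\medskip\noindent\textbf{Stage 2: the vertices of $X\setminus Y$.}
Accept all undecided edges inside $X$. A vertex $v\in X\setminus Y$ has fewer than $t/4$ edges to $X$, so it now has fewer than $f_v$ accepted edges. It has at most one rejected edge, and none if $v\in P$. By \eqref{eq:slack} we can decide its edges to $[n]\setminus X$ so that exactly $f_v$ of its edges are accepted.

\medskip\noindent\textbf{Stage 3: the remaining vertices.}
Let $H=J'-X$. All vertices of $H$ are normal and all its edges are reserve. Each vertex $v$ of $H$ has fewer than $t/4$ edges of $J$ to $X$. Hence $0.98D\le\deg_H(v)\le1.01D$ and $f_v\le2t+t/4+2$. So the number $h_v$ of edges that $v$ still needs lies in $[t/2,3t]$. As $kn$ is even, $\sum_vh_v$ is even.

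Tutte's theorem \cite{Tut} states that $H$ has a subgraph with degrees $h_v$ if and only if, for all disjoint $A,B\subseteq V(H)$,
\begin{equation}\label{eq:tutte}
h(B)-h(A)+\sum_{v\in A}\deg_{H-B}(v)\ge q(A,B).
\end{equation}
Here $h(W)=\sum_{v\in W}h_v$, and $q(A,B)$ counts the components $W$ of $H-A-B$ for which $h(W)+e_H(W,A)$ is odd.

By Lemma \ref{lem:J}(iii), a set $W\subseteq V(H)$ with $|W|\le n/2$ satisfies $2e_H(W)\le0.52D|W|$. So at least $0.46D|W|$ edges of $H$ leave it. It follows that $H$ is connected, which gives \eqref{eq:tutte} for $A=B=\emptyset$. Otherwise, each component of $H-A-B$ but one sends at least $0.46D$ edges to $A\cup B$, and so $q(A,B)\le4(|A|+|B|)$. It now suffices to show that
\[(t/2-4)|B|+\sum_{v\in A}\deg_{H-B}(v)\ge(3t+4)|A|.\]
This is clear if $|B|\ge7|A|$. If not, then $|B|\le7n/8$, and Lemma \ref{lem:J}(iii) gives $e_H(A,B)\le0.93D|A|$. The sum is then at least $0.05D|A|=5t|A|$.
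\end{proof}

\section{The distribution of the $k$-factor}\label{sec:law}
Let $\cK$ be the family of all short cycles of $G$, and let $\cG$ be the event that $\cK$ is good. On $\cG$ the multigraph $G$ is simple. By Section \ref{sec:facts} and Lemmas \ref{lem:weights} and \ref{lem:J},
\begin{equation}\label{eq:good}
\Pr(\cG^c\mid G\text{ simple})\le\Pr(|\cK|>b\mid G\text{ simple})+o(1).
\end{equation}
On $\cG$ put $R=R_\cK$. The short cycles of $R$ are exactly the kept cycles of $G$.

We regard each $R_\cC$ as a pairing of $[n]\times[k]$ by labelling its $k$ points at each vertex with $[k]$ uniformly at random. Any $i$ given points at a vertex receive $i$ given labels with probability $(k-i)!/k!\le(e/k)^i$.

Let $F$ be a partial pairing of $[n]\times[k]$ with $j$ pairs. A \emph{lift} of $F$ assigns distinct points of $G$, at the same vertices, to the points of $F$. For typical $\cD$ put
\[\psi_v=ew_v\sqrt{2\Lambda/(kt)}.\]
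By Lemma \ref{lem:weights}(i), $\frac kn\sum_v\psi_v^4\le Ct^2/k\le\delta_0$. Also, with $v,v'$ denoting the vertices of $x,y$,
\begin{equation}\label{eq:psi}
2^j(e/k)^{2j}\prod_{xy\in F}p_{vv'}=N^{-j}\prod_{x\in\supp F}\psi_x.
\end{equation}
Since $S'\subseteq J$, we can sum Lemma \ref{lem:dom} over the lifts of $F$. This shows that, given $\cD$, the law of $S'$ on the event $\cG$ satisfies \eqref{eq:spread} with $Q=1$. By \eqref{eq:small}, all partial pairings planted below have at most $N/10$ pairs.

\subsection{Only the short cycles matter}
Let $\rho$ be the measure of total mass $\Pr(\cG)$ given by the law of $R$ on $\cG$, after a uniformly random permutation of the vertices. We write $\|\cdot\|_1$ for the total variation norm of a signed measure.

\begin{lemma}\label{lem:tame}
For every $\varepsilon>0$ there is a fixed $j\ge g$ such that, for large $n$, some function $\varphi=\varphi_n$ satisfies $\|\rho-\varphi(Z_{\le j})\one_{\cT_j}U\|_1\le\varepsilon$.
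\end{lemma}
\begin{proof}
The factor $R$ depends on which pairs of $G_1$ lie on short cycles, so $\rho$ is not itself a planted measure. We approximate it by a signed sum of planted measures.

Let $\cK_0$ be the family of short cycles made only of revealed pairs. For $i\ge0$ define a measure
\[\rho_i(\cdot)=\E\sum_{\substack{\cK_0\subseteq\cC\subseteq\cB\subseteq\cK\\|\cB\setminus\cC|=i}}\one\{\cC\text{ is good}\}\,\one\{R_\cC\in\cdot\},\]
again after a random permutation of the vertices. We have $|\one\{x=0\}-\sum_{i\le q}(-1)^i\binom xi|\le\binom x{q+1}$ for integers $x\geq 0$. Taking $x=|\cK\setminus\cC|$ gives
\[\Big\|\rho-\sum_{i\le q}(-1)^i\rho_i\Big\|_1\le\sum_{l\le b}\E\binom{|\cK|}l\binom{|\cK|-l}{q+1}\le\frac{e^MM^{q+1}}{(q+1)!}+o(1),\]
where $M=\sum_{\ell\le g}\nu^\ell/2\ell$. Fix $q$ so that this is below $\varepsilon/3$. Now remove from each $\rho_i$ the terms in which two cycles of $\cB$ meet. This removes mass $o(1)$, since w.h.p.\ no two short cycles meet and $|\cK|$ has bounded moments.

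Condition on what {\sc Trim} reveals, on which cycles are kept, and on the presence of a given family $\cB$. The pairs of $G_1$ outside $E(\cB)$ are then uniformly random. So, given $\cD$, the measure $\rho_i$ is obtained by planting a measure $\sigma$ on the sets
\[S^+=R_\cC\setminus(G_1\setminus E(\cB))\subseteq J\cup E(\cB),\qquad|\cB|\le b+q.\]

We check \eqref{eq:spread}. Let $F$ have $l$ pairs. Each $\cB$ arises from at most $2^{b+q}$ families $\cC$, so
\[\sigma\{S^+\supseteq F\}\le2^{b+q}(e/k)^{2l}\sum_{\tilde F}\sum_\cB\Pr(\tilde F\cup E(\cB)\subseteq G\mid\cD).\]
Here $\tilde F$ ranges over the lifts of $F$ with at most $g(b+q)$ pairs outside $\cJ$, and $\cB$ ranges over families of at most $b+q$ disjoint potential short cycles. We bound each probability by the product of $\pi$ over the pairs involved.

Fix $\tilde F$ and consider one cycle of $\cB$. There are $O((l+1)^g)$ ways to choose and position the pairs that it shares with $\tilde F$. Its other pairs form paths with prescribed ends, or the whole cycle. As $\pi\le1/n$, the paths with $h\ge1$ pairs from $v$ to $v'$ have total weight at most
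\[\frac{d_vd_{v'}}n\Big(\frac1n\sum_ud_u^2\Big)^{h-1}=O(1).\]
Whole cycles have total weight $O(1)$ in the same way. So the sum over $\cB$ is at most $(l+2)^{O(1)}\prod_{xy\in\tilde F}\pi(xy)$.

Now sum over $\tilde F$. A pair of $F$ lifted into $\cJ$ contributes at most $p_{vv'}$. Each of the $O(1)$ other pairs contributes at most $d_vd_{v'}/n=O(p_{vv'})$, and there are at most $(l+2)^{O(1)}$ ways to select them. The factor $2^l$ in \eqref{eq:psi} absorbs these polynomial factors. Hence \eqref{eq:spread} holds with $Q=O(1)$, uniformly over typical $\cD$.

Let $L$ be the density of $\sum_{i\le q}(-1)^i\rho_i$. By \eqref{eq:levels} and the triangle inequality, $\|L^{=l}\|=O(2^{-l})$ uniformly in $l$. So for a large fixed $j$, the projection $L'$ of $L$ to $V_j$ satisfies $\|L-L'\|\le\varepsilon/3$ and $\|L'\|=O(1)$. By Cauchy--Schwarz, $\E_U|L'|\one_{\cT_j^c}=o(1)$. By Lemma \ref{lem:low}(i), $L'$ is a function of $Z_{\le j}$ on $\cT_j$.
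\end{proof}

\subsection{The numbers of cycles}
Let $U_{\rm s}$ be $U$ conditioned on being simple. Under $U_{\rm s}$ we have $Z_1=Z_2=0$, and the other $Z_\ell$ converge to independent Poisson variables with means $\mu_\ell$.

\begin{lemma}\label{lem:cycles}
For every fixed $j\ge g$, the total variation distance between the law of $Z_{\le j}(R)$ given $\cG$ and the law of $Z_{\le j}$ under $U_{\rm s}$ is at most
\[\Pr(\cG^c\mid G\text{ simple})+\frac{3\cdot2^{-g}}{\Pr(\cG)}+o(1).\]
\end{lemma}
\begin{proof}
Given that $G$ is simple, its numbers of kept cycles of lengths $3\le\ell\le g$ converge to independent Poisson variables with means $\mu_\ell$, by thinning. So $Z_{\le g}(R)$ has the right law up to the first term of the bound. It remains to treat the lengths $g<\ell\le j$ conditionally on the short cycles.

Condition on what {\sc Trim} reveals, on $\cK$, and on which cycles are kept, and assume that $\cG$ holds. This determines $Z_{\le g}(R)$ and $S=K_{\rm in}\cup S'$. The pairs of $G_1\setminus K$ are uniform, subject to creating no new short cycle in $G$.

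For the moment drop this last restriction. Let $W_0$ count the new short cycles of $G$. For $g<\ell\le j$, let $W_\ell$ count the $\ell$-cycles of $R$ that use a new pair, and let $y_\ell(S)$ be its mean. Then $y_\ell(S)=O(1)$. The mean of $W_0$ is bounded in probability, because $G$ has $O(n)$ paths of each fixed length in expectation.

W.h.p.\ the known graph has maximum degree $O(\log n)$ and at most $\log n$ cycles of each bounded length. Two distinct new cycles that share a vertex form a subgraph that contains a new pair and has more edges than vertices. The expected number of such subgraphs of any bounded size is $n^{-1+o(1)}$. So the joint factorial moments of $W_0,W_{g+1},\dots,W_j$ factorise up to $o(1)$, and these variables are asymptotically independent and Poisson. In particular, conditioning on $W_0=0$ changes the law of the others by $o(1)$.

The sets $S$ and $S'$ differ in $O(1)$ pairs, so $y_\ell(S)=y_\ell(S')+o(1)$. Also w.h.p.\ $Z_\ell(S)=Z_\ell(S')$, since no $\ell$-cycle of $G$ meets a short cycle. Up to $o(1)$, the conditional law of $(Z_\ell(R))_{g<\ell\le j}$ is therefore that of independent variables $Z_\ell(S')+\Po(y_\ell(S'))$.

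For an integer $z\ge0$, the total variation distance between $z+\Po(y)$ and $\Po(\mu)$ is at most $(z+|y-\mu|)/\sqrt\mu$. Indeed, a unit shift of $\Po(\mu)$ costs at most its largest atom, and a change of mean costs at most $|\sqrt y-\sqrt\mu|$. Put
\[\Delta_\ell=Z_\ell(S')+y_\ell(S')-\mu_\ell,\]
which is the $U$-expectation of $Z_\ell-\mu_\ell$ given that the pairing contains $S'$. The distance from the required product of Poisson laws is then at most
\begin{equation}\label{eq:dist}
\sum_{g<\ell\le j}\frac{2Z_\ell(S')+|\Delta_\ell|}{\sqrt{\mu_\ell}}+o(1).
\end{equation}

By Lemma \ref{lem:dom}, for typical $\cD$,
\[\E[Z_\ell(J)\mid\cD]\le\Big(\frac\Lambda{tn}\sum_vw_v^2\Big)^\ell\le(2\Lambda t)^\ell\le2^{-\ell}\sqrt{\mu_\ell}.\]
The function $Z_\ell-\mu_\ell$ is invariant, lies in $V_\ell$, and has norm $\sqrt{\mu_\ell}+o(1)$. By Lemma \ref{lem:low}(ii), its components below level $\ell$ have norm $o(1)$. Theorem \ref{thm:plant}, applied to the law of $S'$ given $\cD$ with $Q=1$, gives
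\[\E[|\Delta_\ell|\one_\cG]\le2^{-\ell}\sqrt{\mu_\ell}+o(1).\]
So the expectation of \eqref{eq:dist} on the event $\cG$ is at most $3\cdot2^{-g}+o(1)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:deg}, \ref{thm:mindeg} and \ref{thm:core}}
\begin{proof}[Proof of Theorem \ref{thm:deg}]
Let $0<\varepsilon<1/2$. Choose $g$ so that $6\cdot2^{-g}<\varepsilon\Pr(G\text{ simple})$ for large $n$. Then choose $b$ so that the right side of \eqref{eq:good} is below $\varepsilon$. The bound in Lemma \ref{lem:cycles} is now at most $2\varepsilon+o(1)$, for every fixed $j$.

Let $\bar\rho=\rho/\Pr(\cG)$. As $\Pr(\cG)$ is bounded away from $0$, Lemma \ref{lem:tame} gives $j$ and $\varphi$ with $\|\bar\rho-\varphi(Z_{\le j})\one_{\cT_j}U\|_1\le\varepsilon$. The measure $U_{\rm s}$ is within $o(1)$ of a measure of the same form. The distance between two measures of this form equals the distance between their images under $Z_{\le j}$. Hence
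\[\|\bar\rho-U_{\rm s}\|_1\le2\varepsilon+4\varepsilon+o(1).\]

Condition on $G$ being simple, and apply the same random permutation to $G$ and $R$. With probability at least $1-\varepsilon$ the event $\cG$ holds and $R$ is a $k$-factor of $G$. On that event the law of $R$ is within total variation distance $3\varepsilon+o(1)$ of the law of $G_{n,k}$. So there is a coupling in which $G_{n,k}\subseteq G$ with probability at least $1-4\varepsilon-o(1)$. Let $\varepsilon\to0$ slowly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mindeg}]
By passing to subsequences we may assume that $2m/n$ converges. Its limit is the mean of a variable $d$ distributed as $\Po(\lambda)$ conditioned to be at least $k+1$, for a unique $\lambda$. This mean increases with $\lambda$. For $\lambda\ge k+2$ the conditioning event has probability at least $1/2$, so the mean is at most $\lambda+2\sqrt\lambda$. It follows that $\lambda\ge k+\frac12\sqrt{k\log k}$ and $\E z^d\le2e^{\lambda(z-1)}$.

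The degree sequence of $G_{n,m}^{\delta\ge k+1}$ can be generated from independent truncated Poisson variables with parameter $\lambda+o(1)$. One conditions on their sum being $2m$ and then on the resulting multigraph being simple. These events have probabilities $\Omega(n^{-1/2})$ and $\Omega(1)$ respectively (see \cite[Section 2]{A1}). Chebyshev's inequality gives failure probabilities $O(1/n)$ before the conditioning, so (A1) and (A2) hold in probability. Given its degrees the graph is uniform, and its law is invariant under relabelling. If $kn$ is even, Theorem \ref{thm:deg} applies.

If $kn$ is odd, reveal the edges at vertex $n$ and delete that vertex. The remaining graph is uniform given its degrees, and its law is invariant under relabelling of $[n-1]$. It has minimum degree at least $k$ and at most $d_n$ vertices of degree $k$. Since $d_n$ is bounded in probability, Theorem \ref{thm:deg} applies again.
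\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Given its vertex set and its number of edges, the core is a uniformly random graph of minimum degree at least $k+1$. Let $h(x)=x/\Pr(\Po(x)\ge k)$, and let $x$ be the largest solution of $h(x)=c$. By \cite{PSW,JL}, w.h.p.\ the core has $(\Pr(\Po(x)\ge k+1)+o(1))n$ vertices and $(x\Pr(\Po(x)\ge k)/2+o(1))n$ edges. So its average degree is bounded and at least $x-o(1)$. By Theorem \ref{thm:mindeg} it suffices to show that $x>k+\frac23\sqrt{k\log k}$.

Suppose not. If $x<k-k^{2/3}$, then $k\Pr(\Po(x)\ge k)\le x\Pr(\Po(x)\ge k-1)\le x/2$, and so $h(x)\ge2k$. Otherwise the Berry--Esseen theorem gives $\Pr(\Po(x)<k)\ge k^{-1/4}$, and so $h(x)\ge(k-k^{2/3})(1+k^{-1/4})$. In both cases
\[c=h(x)>k+2k^{2/3}\ge h(k+k^{2/3}).\]
Since $h$ is continuous and tends to infinity, the equation $h=c$ has a solution larger than $k+k^{2/3}>x$. This is a contradiction.
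\end{proof}

\end{document}
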